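# Reducibility outside a set of codimension one for transport equations on $\mathbb T^d$ with unbounded perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bambusi, Langella and Montalto proved that a quasi-periodic transport equation on $\mathbb T^d$ with a small unbounded perturbation is reducible outside a parameter set of small measure. We show that their second Melnikov conditions are unnecessary in the Hamiltonian case. Under a Diophantine condition on the transport flow alone, the equation is always almost reducible, and it is reducible outside a set of Hausdorff codimension at least one. For time-periodic perturbations of constant transport, no smallness is needed. Under the original hypotheses, which allow non-Hamiltonian perturbations, we obtain reducibility in all Sobolev spaces at once, with the optimal bound $O(\varepsilon)$ on the excluded measure.

## 1. Introduction

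### 1.1 The equation

Let $n,d\ge1$, $b=n+d$, $\Omega=[1,2]^b$ and $\langle x\rangle=1+|x|$. Let $S^w$ and $OPS^w$ be the usual classes of symbols and pseudodifferential operators of order $w$ and type $(1,0)$ on $\mathbb T^d$. Put $\Psi^w=C^\infty(\mathbb T^n;OPS^w)$ and $T_v=v\cdot\nabla+\frac12\operatorname{div}v$. We study

$$\partial_tu=T_{\nu+\varepsilon V(\omega t,\cdot)}u+\varepsilon W(\omega t)u,\qquad(\omega,\nu)\in\Omega,\tag{1.1}$$

where

$$V\in C^\infty(\mathbb T^b;\mathbb R^d),\qquad W\in\Psi^{1-\mathfrak e},\qquad W+W^*\in\Psi^0,\qquad0<\mathfrak e<1 .$$

This is the class of equations of [BLM], since $\frac12\operatorname{div}V$ can be absorbed in $W$. The equation is *Hamiltonian* if $W^*=-W$.

A *change of variables* is a family $U(\varphi)$, $\varphi\in\mathbb T^n$, such that $U^{\pm1}$ act continuously on $C^\infty(\mathbb T^b)$ and $U(\varphi)^{\pm1}$ are bounded on **every** $H^\sigma(\mathbb T^d)$, uniformly in $\varphi$.

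The equation is *reducible* if some change of variables $u=U(\omega t)v$ turns it into $\partial_tv=\operatorname{diag}(\lambda_j)v$ in the Fourier basis. In the Hamiltonian case the $\lambda_j$ are then imaginary. Hence solutions with data in $H^\sigma$ are almost periodic and satisfy $\sup_t\|u(t)\|_{H^\sigma}\le C_\sigma\|u(0)\|_{H^\sigma}$.

The equation is *almost reducible* if a sequence of changes of variables turns it into constant diagonal equations plus remainders that tend to $0$ in $C^\infty(\mathbb T^n;\mathcal B(H^\sigma))$ for every $\sigma$.

### 1.2 Previous results

The transport part was treated by Feola, Giuliani, Montalto and Procesi. We use their result in the following form, with $\gamma$ rescaled by a constant.

**Straightening theorem** [FGMP, Proposition 3.4]. *Let $0<\gamma<1$, and let $\varepsilon/\gamma$ be small enough, depending on $V$. There is $\rho:\Omega\to\mathbb R^d$ with $\sup|\rho-\nu|+\gamma\operatorname{Lip}(\rho-\nu)\le C\varepsilon$ such that the following holds on*

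$$\Omega_\gamma=\{(\omega,\nu)\in\Omega:\ |\omega\cdot l-\rho(\omega,\nu)\cdot j|\ge\gamma|(l,j)|^{-b-2}\ \text{ for all }(l,j)\in\mathbb Z^b\setminus0\}.$$

*A diffeomorphism $(\varphi,x)\mapsto(\varphi,x+\alpha(\varphi,x))$ sends $\omega\cdot\partial_\varphi-(\nu+\varepsilon V)\cdot\nabla$ to $\omega\cdot\partial_\varphi-\rho\cdot\nabla$. For every $s$, the map $\alpha:\Omega_\gamma\to C^s$ satisfies $\sup\|\alpha\|+\gamma\operatorname{Lip}\alpha\le C_s\varepsilon/\gamma$. If $V$ is even, then $\alpha$ is odd.*

The map $(\omega,\nu)\mapsto(\omega,\rho)$ is bi-Lipschitz, so $|\Omega\setminus\Omega_\gamma|\le C\gamma$. The set $\Omega_\gamma$ does not depend on $W$. For $V=0$ it is an ordinary Diophantine set.

The main theorem of [BLM] allows $W\ne0$. For each $\sigma$ and each $\varepsilon<\varepsilon^*(\sigma)$, it diagonalizes (1.1) by a transformation bounded on $H^\sigma$, outside a parameter set whose measure tends to $0$ with $\varepsilon$. The proof removes from $\Omega_\gamma$ the parameters that violate second Melnikov conditions. It bounds the excluded measure by $O(\varepsilon^{\mathfrak a})$, for a small $\mathfrak a>0$.

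Later work on transport-type operators in several dimensions includes tame estimates and matrix coefficients [BM], and large amplitudes compensated by large frequencies [BFMT, LT]. These works also impose second Melnikov conditions.

For finite-dimensional systems close to constants, Eliasson [E1, E2] proved almost reducibility without such conditions. Eliasson [E1] and Krikorian [K] proved reducibility for almost every parameter, for Schrödinger cocycles and in compact groups respectively. Such results transfer to PDEs that reduce exactly to a finite-dimensional system [LZZ]. Eliasson has also presented an almost reducibility result for the linear wave equation [E3]. I know of no earlier full-measure reducibility theorem for (1.1).

### 1.3 New results

**Theorem 1 (no Melnikov conditions).** *Let $W^*=-W$. There is $\eta_0=\eta_0(V,W)>0$ such that, for $0<\gamma<1$ and $0<\varepsilon\le\eta_0\gamma$:*

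*(a) equation (1.1) is almost reducible for every $(\omega,\nu)\in\Omega_\gamma$;*

*(b) it is reducible for all $(\omega,\nu)\in\Omega_\gamma$ outside a set of Hausdorff dimension at most $n+d-1$, and in particular for almost every point of $\Omega_\gamma$.*

*All the changes of variables are unitary on $L^2$.*

**Theorem 2 (no smallness for periodic forcing).** *Let $n=1$, and let $W\in\Psi^{1-\mathfrak e}$ be skew-adjoint and of any size. Then*

$$\partial_tu=\nu\cdot\nabla u+W(\omega t)u$$

*is unitarily reducible for all $(\omega,\nu)\in\mathbb R^{1+d}$ outside a set of Hausdorff dimension at most $d$.*

The next theorem has the same hypotheses as [BLM].

**Theorem 3 (general case).** *Fix an integer $m\ge1$. There are $\varepsilon_0,C>0$ such that, for $0<\varepsilon<\varepsilon_0$, equation (1.1) is reducible on a closed set $\mathcal O_\varepsilon\subset\Omega$ with*

$$|\Omega\setminus\mathcal O_\varepsilon|\le C\varepsilon .$$

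*The eigenvalues are $\lambda_j=\mathrm i\rho\cdot j+\varepsilon\zeta(j)+O(\varepsilon\langle j\rangle^{-m})$. Here $|\rho-\nu|\le C\varepsilon$, and $\zeta$ is bounded in $S^{1-\mathfrak e}$ and Lipschitz in $(\omega,\nu)$. If $V$ is even and $W$ is real and reversible, all $\lambda_j$ are imaginary.*

Reversible means that $W$ anticommutes with $u(\varphi,x)\mapsto u(-\varphi,-x)$. The threshold $\varepsilon_0$, the set $\mathcal O_\varepsilon$ and the transformation do not depend on a Sobolev index.

**Proposition 4 (sharpness).**

*(a) The bound $C\varepsilon$ in Theorem 3 is optimal, and $\Omega_\gamma$ cannot be replaced by $\Omega$ in Theorem 1(b).*

*(b) The dimension $d$ in Theorem 2 is optimal.*

*(c) All three reducibility statements fail for $\mathfrak e=0$. There is a skew-adjoint $W\in\Psi^1$ such that (1.1) with $V=0$ is not reducible for any $\varepsilon>0$ and any $(\omega,\nu)\in\Omega$.*

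I do not know whether Theorem 1 holds without the Hamiltonian assumption.

### 1.4 Method

Section 2 is the regularization procedure of [BGMR, BLM], with attention to scaling. We then pass through resonances instead of excluding them, as Eliasson does in finite dimension. Non-resonant terms are removed exactly, an idea of Hou and You [HY].

Two further observations make this work for (1.1).

First, only polynomially many spatial modes can resonate at scale $N$. Resonant clusters may grow without bound, but diagonalizing them costs only a power of $N$.

Second, parameters need not be followed through the resonances. A long-range resonance forces two distant finite boxes of the *initial* operator to have close eigenvalues, and this confines the parameter to a thin neighbourhood of a Lipschitz hypersurface. The comparison of two boxes is borrowed from multiscale analysis of random operators [DK].

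## 2. Reduction to a smoothing perturbation

Write $p=(l,j)\in\mathbb Z^n\times\mathbb Z^d$, $j(p)=j$ and $e_p=e^{\mathrm i(l\cdot\varphi+j\cdot x)}$. We identify operators with their matrices in this basis. For an integer $\tau>b$, let

$$\mathcal D=\{\theta\in\mathbb R^b:\ |\theta\cdot k|\ge|k|^{-\tau}\text{ for all }k\in\mathbb Z^b\setminus0\}.$$

Let $D_{\theta,\mu}$ be the diagonal matrix with entries $\theta\cdot p+\mu_{j(p)}$. The entries of a diagonal matrix $D$ are written $D(p)$.

The Floquet operator of $\partial_tu=H(\omega t)u$ is $\mathcal K=-\mathrm i(\omega\cdot\partial_\varphi-H(\varphi))$. A change of variables replaces $\mathcal K$ by $U^{-1}\mathcal KU$. If $\gamma^{-1}\mathcal K$ is conjugated to $D_{\theta,\mu}$ with $\theta=\gamma^{-1}(\omega,-\rho)$, the equation is reducible, with

$$\lambda_j=\mathrm i(\rho\cdot j-\gamma\mu_j).\tag{2.1}$$

We use three standard facts of pseudodifferential calculus; see [T], [BGMR] and [BLM, Appendix A].

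**(P1)** Adjoints are continuous on $\Psi^w$. The commutator is continuous from $\Psi^w\times\Psi^{w'}$ to $\Psi^{w+w'-1}$.

**(P2)** Let $\alpha$ range over a bounded subset of $C^\infty$ with $\|\partial_x\alpha\|_\infty\le\frac12$. Then
$$\mathcal Au=\det(1+\partial_x\alpha)^{1/2}\,u(\varphi,x+\alpha)$$
is a unitary change of variables. Conjugation by $\mathcal A$ is continuous on each $\Psi^w$, uniformly in $\alpha$.

**(P3)** Let $G$ range over a bounded subset of $\Psi^{1-\mathfrak e}$ on which $G+G^*$ is bounded in $\Psi^0$, and let $|t|\le1$. Then $e^{tG}$ is a change of variables. Conjugation by $e^{tG}$ is continuous on each $\Psi^w$, uniformly in $G$ and $t$.

The conjugated operators are also Lipschitz in $\alpha$ and in $G$. Indeed, along a segment their derivative is a commutator with $\mathcal A^{-1}\dot{\mathcal A}$, or with $\int_0^te^{-t'G}\dot Ge^{t'G}dt'$. Both have order at most one.

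Call a map from $\Theta\subset\mathcal D$ to a Fréchet space *regular* if it is bounded and Lipschitz in each seminorm. Call it $O(\eta)$ if each of these bounds and Lipschitz constants is at most $C\eta$, with $C$ independent of $\eta\le1$ and of $\Theta$.

**Lemma 2.1.** *Let $P:\Theta\to\Psi^{1-\mathfrak e}$ and $P-P^*:\Theta\to\Psi^0$ be regular, and let $M>0$. A change of variables conjugates $D_{\theta,0}+P(\theta)$ to*

$$K(\theta)=D_{\theta,z(\theta)}+R(\theta),\tag{2.2}$$

*where $z:\Theta\to S^{1-\mathfrak e}$ and $R:\Theta\to\Psi^{-M}$ are regular, and $z$ is independent of $(\varphi,x)$. If $P$ and $P-P^*$ are $O(\eta)$, so are $z$ and $R$. If $P$ is Hermitian, the change of variables is unitary. If $P$ has a real matrix, so does $K$.*

*Proof.* Call $A\in\Psi^1$ almost Hermitian if $A-A^*\in\Psi^0$. Suppose we have reached $D_{\theta,0}+Z+P$. Here $Z\in\Psi^{1-\mathfrak e}$ is a Fourier multiplier independent of $\varphi$, $P\in\Psi^w$ with $w\le1-\mathfrak e$, and both are almost Hermitian.

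Let $\bar P$ be the diagonal part of $P$, whose symbol is the average of the symbol of $P$ over $(\varphi,x)$. Set

$$G_{qp}=-\frac{P_{qp}}{\theta\cdot(q-p)}\quad(q\ne p),\qquad G_{pp}=0 .$$

On symbols, this divides the $k$-th Fourier coefficient by $-\theta\cdot k$. For $\theta,\theta'\in\mathcal D$,

$$|\theta\cdot k|^{-1}\le|k|^\tau,\qquad|(\theta\cdot k)^{-1}-(\theta'\cdot k)^{-1}|\le|k|^{2\tau+1}|\theta-\theta'| .$$

So $G$ is regular in $\Psi^w$, with bounds that do not involve $|\theta|$. The same formula applied to $P-P^*$ gives $G+G^*$, which is therefore regular in $\Psi^0$.

Since $[D_{\theta,0},G]=\bar P-P$, we have

$$e^{-G}(D_{\theta,0}+Z+P)e^G=D_{\theta,0}+Z+\bar P+P_+,$$

$$P_+=\int_0^1e^{-tG}\,[Z+tP+(1-t)\bar P,\,G]\,e^{tG}\,dt .$$

By (P1) and (P3), $P_+$ is regular in $\Psi^{w-\mathfrak e}$.

If $A$ is almost Hermitian, so is $[A,G]$. Indeed, the commutator of the Hermitian part of $A$ with the skew part of $G$ is Hermitian, and the other terms have order at most $0$. By Taylor's formula, $P_+$ is a finite sum of such iterated commutators plus a regular element of $\Psi^0$. Hence $P_+-P_+^*$ is regular in $\Psi^0$.

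Finitely many repetitions prove (2.2). The formulas preserve $O(\eta)$ bounds and real matrices, and $G^*=-G$ when $P^*=P$. ∎

**Application to (1.1).** Take $\tau=b+2$, $\eta=\varepsilon/\gamma$, and

$$\theta=\gamma^{-1}(\omega,-\rho(\omega,\nu)),\qquad\Theta=\theta(\Omega_\gamma)\subset\mathcal D.$$

Then $\operatorname{diam}\Theta\le C/\gamma$. As a function of $\theta$, the map $\alpha$ of the straightening theorem is $O(\eta)$ in $C^\infty$.

The operator $\mathcal A^{-1}(\omega\cdot\partial_\varphi-T_{\nu+\varepsilon V})\mathcal A$ is a real, skew-adjoint, first-order differential operator with principal part $\omega\cdot\partial_\varphi-\rho\cdot\nabla$. It therefore equals this principal part. Thus

$$\gamma^{-1}\mathcal A^{-1}\mathcal K\mathcal A=D_{\theta,0}+\mathrm i\eta\,\mathcal A^{-1}W\mathcal A .$$

By (P2) and Lemma 2.1, **$\gamma^{-1}\mathcal K$ is conjugated to (2.2), with $z$ and $R$ both $O(\eta)$.** The conjugation is unitary in the Hamiltonian case.

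## 3. An iteration through resonances

### 3.1 Norms

Fix an integer $m\ge1$. Call a matrix on $\mathbb Z^b$ *invariant* if it commutes with translations by $\mathbb Z^n\times\{0\}$. Let $\mathcal M$ be the space of invariant matrices for which

$$\|A\|_s=\sum_{k\in\mathbb Z^b}\langle k\rangle^s\sup_p\,\langle j(p)\rangle^m|A_{p+k,p}|$$

is finite for all $s\ge0$. For a scalar $c$, put $\|c+A\|_s=|c|+\|A\|_s$.

These norms are submultiplicative and dominate the operator norm on $\ell^2$. Also $\|A^*\|_s\le\|A\|_{s+m}$, and $\Psi^{-m}\subset\mathcal M$ continuously.

Each $A\in\mathcal M$ is a sum of Fourier multipliers in $x$, multiplied by the functions $e_k$. Hence $\mathcal M$ embeds continuously in $C^\infty(\mathbb T^n;\mathcal B(H^\sigma))$ for every $\sigma$. In particular, $U$ is a change of variables whenever $U^{\pm1}\in1+\mathcal M$.

For sequences on $\mathbb Z^d$, put

$$[\mu]=\sup_{j,\ h\ne0}\frac{\langle j\rangle^{\mathfrak e}|\mu_{j+h}-\mu_j|}{|h|},\qquad|\mu|_*=\sup_j\langle j\rangle^m|\mu_j| .$$

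Then $[\mu]\le3|\mu|_*$. A symbol $z(\xi)\in S^{1-\mathfrak e}$ satisfies

$$|z(j+h)-z(j)|\le C_z\,|h|\max(|h|,\langle j\rangle)^{-\mathfrak e},\tag{3.1}$$

where $C_z$ is a seminorm of $z$. For $|h|\le\langle j\rangle/2$ this is the mean value theorem; otherwise bound the two terms separately. In particular $[z]\le C_z$.

### 3.2 Removing the non-resonant entries

**Lemma 3.1.** *Let $D=D_{\theta,\mu}$ with $[\mu]<\infty$. Let $R\in\mathcal M$ and $\delta>0$ satisfy $300\|R\|_0\le\delta$. There are $X,\tilde R\in\mathcal M$ such that*

$$e^{-X}(D+R)e^X=D+\tilde R,\qquad\tilde R_{qp}=0\ \text{ whenever }|D(q)-D(p)|>\delta,$$

$$\|\tilde R\|_0\le2\|R\|_0,\qquad\|\tilde R\|_s+\delta\|X\|_s\le C_s\|R\|_s .$$

*The constant $C_s$ depends only on $s$. If $D$ and $R$ are Hermitian, then $X^*=-X$. If they are real, so is $X$.*

*Proof.* Assume $R\ne0$. Let $\Pi$ keep the entries with $|D(q)-D(p)|>\delta$. For $Y=\Pi Y$, define $X=\Pi X$ by $X_{qp}=Y_{qp}/(D(q)-D(p))$. Then $[D,X]=Y$, and

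$$e^{-X}(D+R)e^X=D+Y+\mathcal F(Y),$$

$$\mathcal F(Y)=e^{-X}Re^X+\int_0^1(e^{-tX}Ye^{tX}-Y)\,dt .$$

We solve $Y=-\Pi\mathcal F(Y)$ and put $\tilde R=(1-\Pi)\mathcal F(Y)$.

For $0<\lambda\le1$, let $\|\cdot\|$ be the norm obtained from $\|\cdot\|_s$ by replacing $\langle k\rangle^s$ with $(1+\lambda|k|)^s$. It is again a Banach algebra norm, and $\|X\|\le\|Y\|/\delta$.

Suppose $\|R\|\le\varrho\le\delta/100$. On the ball $\|Y\|\le2\varrho$ we have $\|X\|\le0.02$, and so

$$\|\mathcal F(Y)\|\le e^{0.04}\varrho+2(e^{0.04}-1)\varrho\le2\varrho,\qquad\operatorname{Lip}\mathcal F\le6e^{0.04}\varrho/\delta+e^{0.04}-1\le\tfrac12 .$$

The Picard iterates starting at $0$ therefore converge, and $\|\tilde R\|,\ \delta\|X\|\le2\varrho$. The iterates do not depend on the choice of norm. They are Hermitian, or real, when $D$ and $R$ are.

For $s=0$, take $\varrho=\|R\|_0$. For $s>0$, choose $c_s\ge1$ with $(1+x)^s\le2+c_sx^s$ for $x\ge0$, and set

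$$\lambda^s=\frac{\|R\|_0}{c_s\|R\|_s}.$$

Then $\|R\|\le\varrho:=3\|R\|_0\le\delta/100$. Since $\|\cdot\|_s\le\lambda^{-s}\|\cdot\|$, both $\|\tilde R\|_s$ and $\delta\|X\|_s$ are at most $6c_s\|R\|_s$. ∎

### 3.3 Resonant clusters

Fix the integers

$$a=\lceil(\tau+3)/\mathfrak e\rceil,\quad\kappa=(a+1)d+1,\quad\beta=\kappa(\tau+1),\quad\chi=20\kappa,\quad s_0=m+b .$$

Given $D=D_{\theta,\mu}$, a scale $N\ge2$ and a threshold $\delta>0$, call $\{p,q\}$ an *edge* if

$$0<|q-p|\le N,\qquad|D(q)-D(p)|\le\delta .$$

The *clusters* are the connected components of this graph. The graph is invariant under translations by $\mathbb Z^n\times\{0\}$. Put $L=N^\kappa$.

**Lemma 3.2.** *Let $\theta\in\mathcal D$, $[\mu]\le N$ and $\delta\le N^{-\beta}$. Then every endpoint $p$ of an edge satisfies $\langle j(p)\rangle\le N^a\le L$, which leaves at most $L/N$ possible values of $j(p)$. The map $p\mapsto j(p)$ is injective on each cluster, and each cluster has diameter at most $L$.*

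*Proof.* For an edge $\{p,q\}$,

$$N^{-\tau}\le|\theta\cdot(q-p)|\le\delta+N^2\langle j(p)\rangle^{-\mathfrak e}.$$

Since $\delta\le N^{-\tau}/2$, this gives $\langle j(p)\rangle\le N^a$. There are at most $(2N^a)^d\le L/N$ such values of $j$.

Suppose a path joins two distinct points with the same $j$. Take a shortest such path $p_0,\dots,p_t$. By minimality, $j(p_0),\dots,j(p_{t-1})$ are distinct. So $t\le L/N$ and $|p_t-p_0|\le L$. The terms $\mu_j$ at the two ends cancel, and therefore

$$L^{-\tau}\le|\theta\cdot(p_t-p_0)|=|D(p_t)-D(p_0)|\le(L/N)\,\delta\le L^{-\tau}/N .$$

This is a contradiction. So $j$ is injective on each cluster. A cluster then has at most $L/N$ points, and hence diameter at most $L$. ∎

### 3.4 One step

Assume

$$\theta\in\mathcal D,\qquad[\mu]\le N,\qquad300\|R\|_0\le\delta\le N^{-\beta}.\tag{3.2}$$

Assume also that **either $D$ and $R$ are Hermitian, or there are no edges**.

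Apply Lemma 3.1 and write $\tilde R=R^\flat+R^\sharp$, where $R^\flat$ keeps the entries with $|q-p|\le N$. Then $D+R^\flat$ is block diagonal with respect to the clusters.

Choose one cluster in each translation orbit of clusters with more than one point. Diagonalize its block by a unitary matrix, placing the eigenvalues in the same order as the entries of $D$.

The clusters are finite, so translations act freely on them. Translated blocks differ by a scalar. Our choices therefore extend to an invariant unitary $Q$, equal to $1$ on one-point clusters. By the injectivity in Lemma 3.2, $Q^{-1}(D+R^\flat)Q=D_{\theta,\mu^+}$ for some sequence $\mu^+$. Thus

$$(e^XQ)^{-1}(D+R)\,e^XQ=D_{\theta,\mu^+}+R^+,\qquad R^+=Q^{-1}R^\sharp Q .$$

On a one-point cluster, $\mu^+_j-\mu_j=\tilde R_{pp}$. On the other clusters we use Weyl's inequality and $\langle j\rangle\le L$. This gives

$$\sup_j|\mu^+_j-\mu_j|\le2\|R\|_0,\qquad|\mu^+-\mu|_*\le2L^m\|R\|_0 .\tag{3.3}$$

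The entries of $Q^{\pm1}-1$ have modulus at most $2$. They vanish unless $|q-p|\le L$ and $\langle j(p)\rangle\le L$. Also $\|R^\sharp\|_t\le N^{t-s}\|\tilde R\|_s$. Hence, for $0\le t\le s$,

$$\|Q^{\pm1}\|_t\le C_tL^{t+s_0},\qquad\|R^+\|_t\le C_sL^{2(t+s_0)}N^{t-s}\|R\|_s .\tag{3.4}$$

### 3.5 Iteration

Start from $D_0+R_0$, with $D_0=D_{\theta,\mu^0}$, $\theta\in\mathcal D$ and $R_0\in\mathcal M$. Step $r\ge0$ uses the scale $N_r=N_0^{\chi^r}$, with $L_r=N_r^\kappa$, and any threshold $\delta_r>0$ allowed by (3.2). It conjugates $D_r+R_r$ to $D_{r+1}+R_{r+1}$ by $e^{X_r}Q_r$, where $D_r=D_{\theta,\mu^r}$.

**Proposition 3.3.** *There are an integer $S$ and a constant $c_*>0$, depending only on $n,d,\tau,\mathfrak e,m$, with the following property. Suppose that, for some integer $N_0\ge2$,*

$$[\mu^0]\le N_0,\qquad\|R_0\|_S\le c_*N_0^{-S}.\tag{3.5}$$

*If steps $0,\dots,r-1$ have been performed, then*

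$$[\mu^r]\le N_r,\qquad300\|R_r\|_0\le N_r^{-\beta-\kappa m}.\tag{3.6}$$

*Moreover, for all $t,B\ge0$ there are $s=s(t,B)$ and $C=C(t,B,N_0)$, independent of $r$ and of the thresholds, such that*

$$\|R_r\|_t\le CN_r^{-B}\|R_0\|_s .\tag{3.7}$$

*Proof.* The choice of $\chi$ gives

$$L_0\cdots L_{r-1}\le N_r^{1/10}.\tag{3.8}$$

For $s\ge s_0$, (3.4) with $t=s$ gives $\|R^+\|_s\le C_sL^{4s}\|R\|_s$. Since $N_r\ge2^{\chi^r}$, we obtain

$$\|R_r\|_s\le C_s^{\,r}N_r^{2s/5}\|R_0\|_s\le C_s'N_r^{s/2}\|R_0\|_s .$$

Insert this bound, with $r-1$ in place of $r$, into (3.4). For $r\ge1$ and $s\ge\max(t,s_0)$,

$$\|R_r\|_t\le C_s''\,N_{r-1}^{\,2\kappa(t+s_0)+t-s/2}\,\|R_0\|_s .$$

Choose $s=s(t,B)$ so that the exponent is at most $-\chi B$. This proves (3.7) for $r\ge1$, with a constant independent of $N_0$. The case $r=0$ is trivial.

Put $B_0=\beta+\kappa m$. Take $S\ge\max(B_0,s(0,B_0))$ and $c_*$ small. Then the second inequality in (3.6) holds. The first follows by induction, since (3.3) gives

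$$[\mu^r]\le[\mu^{r-1}]+6L_{r-1}^m\|R_{r-1}\|_0\le N_{r-1}+1\le N_r.\qquad∎$$

Call $D_0+R_0$ *perturbative* if it satisfies (3.5) for some $N_0$. By (3.6), the threshold $\delta_r=N_r^{-\beta}$ is always allowed. So in the Hermitian case the iteration never stops.

**Proof of Theorem 1(a).** Take $m=M=1$ in Section 2. For small $\eta$, the operator (2.2) is Hermitian and perturbative with $N_0=2$, for every $\theta\in\Theta$. By (3.7), $R_r\to0$ in $\mathcal M$. ∎

## 4. The exceptional set

**Lemma 4.1.** *Let $E\subset\mathbb R^b$ have diameter at most $\Delta$. Let $k\in\mathbb Z^b\setminus0$ and $h>0$. Suppose that*

$$|k\cdot(\theta-\theta')|\le\tfrac12|k||\theta-\theta'|+h\qquad\text{for all }\theta,\theta'\in E .$$

*Then $E$ is covered by $C(1+\Delta/h)^{b-1}$ sets of diameter at most $4h$.*

*Proof.* Cut the projection of $E$ on $k^\perp$ into that many pieces of diameter at most $h$. Two points of $E$ above the same piece satisfy $|\theta-\theta'|\le2h+\frac12|\theta-\theta'|$. ∎

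**Proposition 4.2.** *Let $\Theta\subset\mathcal D$ be bounded. Let $K(\theta)=D_{\theta,z(\theta)}+R(\theta)$, with both terms Hermitian, and with $z:\Theta\to S^{1-\mathfrak e}$ and $R:\Theta\to\mathcal M$ regular. Suppose that for each $\theta\in\Theta$ some unitary $F\in1+\mathcal M$ conjugates $K(\theta)$ to a perturbative operator $D_0+R_0$ with $D_0$ real.*

*Then, for all $\theta\in\Theta$ outside a set of Hausdorff dimension at most $b-1$, some unitary in $1+\mathcal M$ conjugates $K(\theta)$ to a diagonal matrix $D_{\theta,\mu^\infty}$.*

No regularity of $F$ in $\theta$ is assumed.

*Proof.* Fix $B\ge1$.

**Step 1: a set defined by the initial operator.** For an integer $N\ge2$, let $K_{p,N}(\theta)$ be the restriction of $K(\theta)$ to the box

$$\Lambda_N(p)=\{p'\in\mathbb Z^b:|p'-p|\le N^{1/2}\}.$$

Let $\mathcal E_N$ be the set of $\theta\in\Theta$ for which there are $p,q$ with

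$$|p|,|q|\le2N^{\kappa\chi},\qquad|q-p|>N,\qquad\operatorname{dist}\big(\operatorname{spec}K_{p,N}(\theta),\operatorname{spec}K_{q,N}(\theta)\big)\le N^{-B}.$$

By (3.1), the matrix $K_{p,N}(\theta)-\theta\cdot p-z(\theta;j(p))$ is Lipschitz in $\theta$, with constant $CN^{1/2}$ in operator norm. By Weyl's inequality, so are its ordered eigenvalues.

Put $k=q-p$, and fix one ordered eigenvalue of each box. Using (3.1) again, their difference has the form $\theta\cdot k+f(\theta)$, where for large $N$

$$\operatorname{Lip}f\le C(N^{1/2}+|k|^{1-\mathfrak e})\le|k|/2 .$$

So Lemma 4.1, with $h=2N^{-B}$, applies to the set where this difference has modulus at most $N^{-B}$.

There are at most $CN^{c_1}$ choices of $p$, $q$ and the two eigenvalues, where $c_1=2b\kappa\chi+b$ does not depend on $B$. Hence $\mathcal E_N$ is covered by $CN^{c_1+B(b-1)}$ sets of diameter at most $8N^{-B}$. Summing over $N$, the set $\mathcal E^B=\limsup_N\mathcal E_N$ satisfies

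$$\dim_H\mathcal E^B\le b-1+\frac{c_1+1}{B}.\tag{4.1}$$

We now fix $\theta\in\Theta\setminus\mathcal E^B$ and diagonalize $K=K(\theta)$. Since $B$ is arbitrary, this and (4.1) will prove the proposition. From now on constants may depend on $\theta$ and $B$.

**Step 2: choice of thresholds.** Estimate (3.7) does not depend on the thresholds. So we can fix $C_B>0$ in advance such that $300\|R_r\|_0\le C_BN_r^{-B}$ at every step. We run the iteration with

$$\delta_r=\min(N_r^{-\beta},\,C_BN_r^{-B}).$$

These thresholds satisfy (3.2), and $\delta_{r+1}\le\delta_r/2$.

By (3.7) and Lemma 3.1, $\|R_r\|_s$ and $\|X_r\|_s$ are $O(N_r^{-\infty})$ for every $s$; that is, they decay faster than any power of $N_r$. By (3.3), $\mu^r$ converges uniformly to a sequence $\mu^\infty$.

Put $U_r=Fe^{X_0}Q_0\cdots e^{X_{r-1}}Q_{r-1}$. Then

$$KU_r=U_r(D_r+R_r).\tag{4.2}$$

For $s\ge s_0$, (3.4) and (3.8) give

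$$\|U_r\|_s\le C_s^{\,r+1}N_r^{s/5}\le C_s'N_r^{s/4}.\tag{4.3}$$

**Step 3: $D_r(p)$ is close to an eigenvalue of a box.** Let $\psi=U_re_p$, which is a unit vector in $\ell^2$, and let $\Lambda=\Lambda_{N_r}(p)$. By (4.2),

$$\|(K-D_r(p))\psi\|\le\|R_r\|_0.$$

By (4.3), for every $s\ge s_0$,

$$\|1_{\Lambda^c}\psi\|\le N_r^{-s/2}\|U_r\|_s\le C_s'N_r^{-s/4}.$$

Now

$$(K_{p,N_r}-D_r(p))1_\Lambda\psi=1_\Lambda(K-D_r(p))\psi-1_\Lambda R(\theta)1_{\Lambda^c}\psi .$$

Since $K_{p,N_r}$ is Hermitian, it follows that

$$\sup_p\operatorname{dist}\big(D_r(p),\operatorname{spec}K_{p,N_r}\big)=O(N_r^{-\infty}).\tag{4.4}$$

**Step 4: eventually no new edge appears.** Let $\{p,q\}$ be an edge at step $r+1$. By (3.3),

$$|D_r(q)-D_r(p)|\le\delta_{r+1}+4\|R_r\|_0 .\tag{4.5}$$

The right side is at most $\delta_r$, and it is $o(N_r^{-B})$.

Translate the edge so that $p=(0,j)$. By Lemma 3.2, $|p|,|q|\le2L_{r+1}=2N_r^{\kappa\chi}$. If $r$ is large and $|q-p|>N_r$, then (4.4) and (4.5) give $\theta\in\mathcal E_{N_r}$. This is impossible for large $r$, because $\theta\notin\mathcal E^B$.

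So there is $r_0$ such that, for $r\ge r_0$, every edge at step $r+1$ has length at most $N_r$. By (4.5) it is then an edge at step $r$. Consequently every cluster at a step $r\ge r_0$ is contained in a cluster of step $r_0$.

**Step 5: convergence.** Let $\mathcal G$ be the group of invariant unitaries that are block diagonal for the clusters of step $r_0$ and equal to $1$ on its one-point clusters. By Lemma 3.2, $\mathcal G$ is a finite product of finite-dimensional unitary groups. It is therefore compact in $1+\mathcal M$. By Step 4 it contains $Q_r$ for all $r\ge r_0$.

Put $P_r=Q_{r_0}\cdots Q_{r-1}\in\mathcal G$. Then

$$U_{r+1}P_{r+1}^{-1}=U_rP_r^{-1}\exp(P_rX_rP_r^{-1}).$$

Since $\sum_r\|P_rX_rP_r^{-1}\|_s<\infty$ for every $s$, the sequence $U_rP_r^{-1}$ converges in $1+\mathcal M$. Along a subsequence $P_r$ converges too. Along this subsequence $U_r$ converges to a unitary $U\in1+\mathcal M$, and (4.2) gives $KU=UD_{\theta,\mu^\infty}$. ∎

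**Proof of Theorem 1(b).** Apply Proposition 4.2, with $F=1$, to the operator used in part (a). The map $(\omega,\nu)\mapsto\theta$ is bi-Lipschitz, so it preserves Hausdorff dimension. ∎

## 5. Large periodic perturbations: proof of Theorem 2

Here $b=1+d$. A non-Diophantine vector $y\in\mathbb R^b$ satisfies, for every $\tau$, the inequality $|y\cdot k|<|k|^{-\tau}$ for infinitely many $k$. In a bounded region, each such slab is covered by $C|k|^{(\tau+1)(b-1)}$ balls of radius $|k|^{-\tau-1}$. So the non-Diophantine vectors have dimension at most $b-1+b/(\tau+1)$ for every $\tau$, and hence at most $d$.

By taking countable unions, it suffices to fix $\gamma$ and $\tau$ and to let $\theta=\gamma^{-1}(\omega,-\nu)$ range over a bounded set $\Theta\subset\mathcal D$.

Take $m=1$, let $S$ be given by Proposition 3.3, and put $M=7S+2d+8$. Lemma 2.1 needs no smallness. Applied to $P=\mathrm i\gamma^{-1}W$, it gives a Hermitian family (2.2) with $R\in\Psi^{-M}$. By Proposition 4.2, it remains to construct $F$ for each fixed $\theta=(\theta_0,\hat\theta)\in\Theta$. Note that $|\theta_0|\ge1$.

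Let $J$ be a large integer, and let $\pi$ be the projection on the modes $|j|\le J$. Constants below do not depend on $J$.

**High modes.** Put $R^{\rm hi}=R-\pi R\pi$. Its entry at $(p+k,p)$ vanishes unless $\langle j(p)\rangle\langle k\rangle\ge J$. Also $|R_{p+k,p}|\le C_s\langle k\rangle^{-s}\langle j(p)\rangle^{-M}$ for every $s$. Hence

$$\|R^{\rm hi}\|_S\le CJ^{1-M}.$$

**Low modes.** On the range of $\pi$,

$$D_{\theta,z}+\pi R\pi=-\mathrm i\theta_0\partial_\varphi+A(\varphi),$$

where $A(\varphi)$ is a finite Hermitian matrix with $\|\partial_\varphi^tA\|\le C_tJ$.

Let $Y$ solve $-\mathrm i\theta_0Y'+AY=0$ with $Y(0)=1$. Then $Y$ is unitary and $\|\partial_\varphi^tY\|\le C_tJ^t$. Choose an orthonormal eigenbasis $(f_j)_{|j|\le J}$ of the monodromy matrix:

$$Y(2\pi)f_j=e^{-2\pi\mathrm i\vartheta_j}f_j,\qquad0\le\vartheta_j<1 .$$

Let $F(\varphi)$ send the $j$-th Fourier basis vector to $e^{\mathrm i\vartheta_j\varphi}Y(\varphi)f_j$ for $|j|\le J$, and fix the other basis vectors. Then $F$ is unitary and periodic, and

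$$F^{-1}KF=D_{\theta,\mu^0}+F^{-1}R^{\rm hi}F .$$

Here $\mu^0_j=\theta_0\vartheta_j-\hat\theta\cdot j$ for $|j|\le J$, and $\mu^0_j=z(j)$ otherwise.

**Estimates.** We have $|\mu^0-z|_*\le CJ^2$, so $[\mu^0]\le CJ^2$. The $l$-th Fourier coefficient of $F^{\pm1}-1$ has norm at most $CJ^{S+2}\langle l\rangle^{-S-2}$, and it involves only the modes $|j|\le J$. Hence $\|F^{\pm1}\|_S\le CJ^{2S+d+3}$, and

$$\|F^{-1}R^{\rm hi}F\|_S\le CJ^{4S+2d+7-M}=CJ^{-3S-1}.$$

For large $J$, condition (3.5) holds with $N_0=J^3$. Proposition 4.2 now proves the theorem. ∎

## 6. The general case: proof of Theorem 3

Let $\eta$ be a small constant, to be fixed independently of $\varepsilon$. For $\varepsilon<\eta$, put $\gamma=\varepsilon/\eta$. Section 2, with $M=m$, gives the family $K(\theta)=D_0+R_0$ of (2.2), with $z$ and $R_0$ both $O(\eta)$. It is perturbative with $N_0=2$.

Run the iteration with $\delta_r=N_r^{-\beta}$, and stop if an edge appears. Let $\Theta_r$ be the set of $\theta\in\Theta$ with no edge before step $r$. On $\Theta_r$ all the matrices $Q$ used so far equal $1$. By (3.7) and Lemma 3.1, each completed step $i$ satisfies $\|X_i\|_s\le C_s\eta/N_i$ for every $s$. So $U_r=e^{X_0}\cdots e^{X_{r-1}}$ satisfies

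$$\|U_r^{\pm1}-1\|_1\le C\eta .\tag{6.1}$$

**Reducibility.** On $\bigcap_r\Theta_r$, the matrices $U_r^{\pm1}$ converge in $1+\mathcal M$, and the limit conjugates $K$ to $D_{\theta,\mu^\infty}$. By (3.3) and (3.7), $|\mu^\infty-z|_*\le C\eta$. Formula (2.1) gives the stated eigenvalues, with $\zeta=-\mathrm iz/\eta$.

Suppose that $V$ is even and $W$ is real and reversible. Then $\mathcal K$ and $\mathcal A$ commute with $u\mapsto\overline{u(-\varphi,-x)}$, so their matrices are real. Lemmas 2.1 and 3.1 preserve this property. Hence $\mu^\infty$ is real and the $\lambda_j$ are imaginary.

**Measure.** Let $\theta,\theta'\in\Theta_r$, and use primes for objects evaluated at $\theta'$. Put $A=U_r^{-1}U_r'$ and $E=D_0-D_0'$. By (3.1),

$$|E(p+k)-E(p)-k\cdot(\theta-\theta')|\le C\eta|k||\theta-\theta'| .\tag{6.2}$$

The two conjugacy relations give

$$(D_r+R_r)A-A(D_r'+R_r')=AE+U_r^{-1}[E,U_r']+U_r^{-1}(R_0-R_0')U_r' .$$

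By (6.1) and (6.2), the last two terms have operator norm at most $C\eta|\theta-\theta'|$. Also $|A_{pp}|\ge\frac12$, and $\|R_r\|_0,\|R_r'\|_0\le\delta_r$. Taking the $(p,p)$ entry, we obtain

$$|D_r(p)-D_r'(p)-E(p)|\le C\delta_r+C\eta|\theta-\theta'| .$$

If $\{p,p+k\}$ is an edge at step $r$ for both parameters, this and (6.2) imply

$$|k\cdot(\theta-\theta')|\le C\delta_r+C\eta|k||\theta-\theta'| .$$

Fix $\eta$ so that $C\eta\le\frac12$. By Lemma 4.1 with $\Delta=C/\gamma$, the parameters in $\Theta_r$ having this edge form a set of outer measure at most $C\gamma^{1-b}\delta_r$.

By Lemma 3.2 there are at most $CN_r^{\kappa+b}$ possible edges, up to translation. Since $\beta>\kappa+b$, the set $\Theta\setminus\bigcap_r\Theta_r$ has outer measure at most

$$C\gamma^{1-b}\sum_rN_r^{\kappa+b-\beta}\le C\gamma^{1-b}.$$

Returning to $(\omega,\nu)$ multiplies this by at most $C\gamma^b$. Together with $\Omega\setminus\Omega_\gamma$, the excluded set has outer measure at most $C\gamma=C\varepsilon/\eta$. Enclose it in an open set of measure at most twice this bound, and let $\mathcal O_\varepsilon$ be the complement in $\Omega$. ∎

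## 7. Sharpness: proof of Proposition 4

All the examples are Hamiltonian. So it suffices to show that the propagator is not bounded on $H^1$ uniformly in time.

We first record a criterion. Let $v=(g(\varphi,x_1),0,\dots,0)$, and let $f(t,\cdot)$ be the inverse of the time-$t$ flow of

$$\dot x_1=-\nu_1-\varepsilon g(\omega t,x_1).\tag{7.1}$$

For each integer $\lambda$, the function $u_\lambda=(\partial_1f)^{1/2}e^{\mathrm i\lambda f}$ solves $\partial_tu=T_{\nu+\varepsilon v}u$. Moreover

$$\lim_{\lambda\to\infty}\frac{\|u_\lambda(t)\|_{H^1}^2}{\|u_\lambda(0)\|_{H^1}^2}=\frac1{2\pi}\int_{\mathbb T}(\partial_1f)^3\,dx_1 .\tag{7.2}$$

Suppose that the flow maps an interval $I$ to intervals $I_t$ with $|I_t|\to0$. By Hölder's inequality, the integral in (7.2) is at least $|I|^3/|I_t|^2$, which tends to infinity.

**(a)** Take $W=0$ and $V=v$, with $g=\sin(\varphi_1+x_1)$. Then $y=\omega_1t+x_1$ satisfies $\dot y=\omega_1-\nu_1-\varepsilon\sin y$. This equation has an attracting equilibrium whenever $|\omega_1-\nu_1|<\varepsilon$. For $\varepsilon\le1$, these parameters form a subset of $\Omega$ of measure at least $\varepsilon$.

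**(b)** Take $W=\mathrm i\cos(\varphi+x_1)$. On the hyperplane $\omega=\nu_1$, the function $\exp(\mathrm it\cos(\omega t+x_1))$ is a solution whose $H^1$ norm is unbounded.

**(c)** Consider the fields $v$ with

$$g=c+e^{-k_1-k_2}\sin(k_1\varphi_1+k_2x_1),\qquad c\in\mathbb Q\cap[-1,1],\quad k_1,k_2\in\mathbb Z_{>0} .$$

They form a countable bounded subset of $C^\infty$. List them as $v_1,v_2,\dots$, with each one repeated infinitely often.

Choose rapidly increasing integers $\lambda_i$ and real cutoffs $\chi_i(\xi)$ that are bounded in $S^0$, have disjoint supports, and equal $1$ on $\lambda_i/i\le|\xi|\le i\lambda_i$. Put

$$W_0=\sum_iT_{v_i}\chi_i(-\mathrm i\nabla)\in\Psi^1,\qquad W=\tfrac12(W_0-W_0^*).$$

Given $\varepsilon>0$ and $(\omega,\nu)\in\Omega$, choose $k_1,k_2$ with $|k_1\omega_1/k_2-\nu_1|<\varepsilon$. Then choose $c$ with

$$|k_1\omega_1/k_2-\nu_1-\varepsilon c|<\varepsilon e^{-k_1-k_2}.$$

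For the corresponding field $v$, the variable $y=k_1\omega_1t+k_2x_1$ has an attracting equilibrium under (7.1). So (7.2) is unbounded in $t$.

Let $i\to\infty$ along the indices with $v_i=v$, and fix a bounded time interval. By non-stationary phase, the Fourier coefficients of $u_{\lambda_i}$ are $O((\lambda_i+|j|)^{-\infty})$ outside an annulus $\lambda_i/C\le|j|\le C\lambda_i$. The same holds for $T_{v_{i'}}u_{\lambda_i}$, uniformly in $i'$.

For large $i$, $\chi_i=1$ on this annulus, and the other cutoffs vanish there. Hence $(W-T_v)u_{\lambda_i}\to0$ in $H^1$.

The propagator of $\nu\cdot\nabla+\varepsilon W$ is bounded on $H^1$ locally in time, by the usual energy estimate. By Duhamel's formula, the solution with datum $e^{\mathrm i\lambda_ix_1}$ is $u_{\lambda_i}+o(1)$ in $H^1$. So the squared $H^1$ norm of the propagator at time $t$ is at least (7.2), which is unbounded in $t$. ∎
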